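\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\PosS{\{u>0\}}
\def\ZeroS{\{u=0\}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\title[Alt-Phillips without convexity]{The fully nonlinear Alt-Phillips equation\\ without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative solutions to $F(D^2u)=u^{\gamma-1}$, where $\gamma\in(1,2)$ and $F$ is only uniformly elliptic. In the plane we describe the whole free boundary: the points where the contact set has positive upper density form $C^{1,\alpha}$ curves, and the other points are locally contained in a $C^{1,\alpha}$ curve. In every higher dimension, and for every $\gamma$, positive density fails to imply regularity for an explicit concave operator. It does imply regularity for all convex operators and for Pucci's minimal operator.
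\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be a domain in $\R^d$, $d\ge2$, and let $\gamma\in(1,2)$. The \textit{fully nonlinear Alt-Phillips equation} is
\begin{equation}\label{Eq}
\begin{cases}F(D^2u)=u^{\gamma-1}&\\ u\ge0&\end{cases}\text{ in }\Omega.
\end{equation}
Here $F$ is uniformly elliptic with $F(0)=0$, and $u$ is a viscosity solution. A point $x_0$ on the \textit{free boundary} $\partial\PosS$ is \textit{regular} if
$$\limsup_{r\to0}\frac{|B_r(x_0)\cap\ZeroS|}{r^d}>0,$$
and \textit{singular} otherwise. We denote the two sets of points by $Reg(u)$ and $Sing(u)$. A \textit{blow-up} at $x_0$ is a subsequential limit, as $r\to0$, of
$$u_{x_0,r}(x)=r^{-\beta}u(x_0+rx),\qquad \beta=\frac{2}{2-\gamma}.$$

For the Laplacian, the theory goes back to Alt-Phillips \cite{AP} and Bonorino \cite{B}, and the regular part is smooth by Restrepo-Ros-Oton \cite{RR}. Rates of convergence at singular points, including a power rate at the one-dimensional cone, and the structure of the singular set were recently studied in \cite{CT,SB}. For $\gamma=1$ and convex $F$, the regular part was treated by Lee \cite{L} and the singular part by Savin-Yu \cite{SY}.

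For \eqref{Eq}, Wu-Yu \cite[Theorem 1.3]{WY} proved that $Reg(u)$ is relatively open and locally a $C^1$ hypersurface. They assume that $F$ is convex, and either homogeneous or differentiable at $0$. More recently, Zahl \cite{Z} proved that \textit{flat} free boundaries are smooth when $F$ is smooth but not necessarily convex. That paper proposes the singular set and homogeneous operators, in particular the concave Pucci operator, as directions for further study.

The role of convexity in \cite{WY} is to make blow-ups convex, and this is what turns positive density into flatness. We determine the dimensions in which the assumption can be dropped. In the plane, no assumption on $F$ is needed, and we can describe the singular part as well. A constant is \textit{universal} if it depends only on $d$, $\gamma$ and the ellipticity of $F$.

\begin{thm}\label{Plane}
Let $d=2$, and let $u$ solve \eqref{Eq} for an arbitrary uniformly elliptic $F$ with $F(0)=0$. For a universal $\alpha\in(0,1)$, the following hold.

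1) $Reg(u)$ is relatively open in $\partial\PosS$, and is locally a $C^{1,\alpha}$ curve.

2) $Sing(u)$ is locally contained in a $C^{1,\alpha}$ curve. If $x_0\in Sing(u)$ is not an isolated zero of $u$, then for some unit vector $\nu$ and some $C,r>0$,
\begin{equation}\label{Cusp}
\ZeroS\cap B_r(x_0)\subset\{|(x-x_0)\cdot\nu|\le C|x-x_0|^{1+\alpha}\}.
\end{equation}
\end{thm}

To our knowledge, the second part is new even for convex nonlinear operators. The restriction on the dimension in the first part is sharp, for every exponent.

\begin{thm}\label{Example}
For every $d\ge3$ and $\gamma\in(1,2)$, there are a concave, homogeneous, uniformly elliptic $F$ and a $\beta$-homogeneous solution $u\in C^2(\R^d)$ to \eqref{Eq} with
$$\ZeroS=\{x_3^2\ge x_1^2+x_2^2\}.$$
In particular $0\in Reg(u)$, but the free boundary is not a Lipschitz graph near $0$.
\end{thm}

After stretching $x_3$, the density of this contact set can be any number in $(0,1)$.

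Two positive results hold in all dimensions. The first is an ingredient of Theorem \ref{Plane}.

\begin{thm}\label{Top}
Let $d\ge2$, and let $u$ solve \eqref{Eq} for an arbitrary uniformly elliptic $F$ with $F(0)=0$. Suppose that one blow-up at $x_0\in Sing(u)$ depends only on $x\cdot\nu$, where $|\nu|=1$. Then so does every blow-up at $x_0$, the inclusion \eqref{Cusp} holds, and near $x_0$ the set $Sing(u)$ lies in a $C^{1,\alpha}$ hypersurface. Here $\alpha$ is universal.
\end{thm}

\begin{thm}\label{Classes}
Let $d\ge2$. Suppose that $F_0(M)=\lim_{t\to0^+}F(tM)/t$ exists, and that either $F_0$ is convex, or
\begin{equation}\label{Least}
F_0(M)=\min_{A\in\mathcal A}\tr(AM)
\end{equation}
for a compact set $\mathcal A$ of positive definite matrices that has a least element. Then $Reg(u)$ is relatively open and locally a $C^{1,\alpha}$ hypersurface for every solution to \eqref{Eq}.
\end{thm}

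This covers every convex operator, and hence contains the theorem of Wu-Yu. It also covers every operator differentiable at $0$, and Pucci's minimal operator. We do not characterize the operators for which the conclusion holds when $d\ge3$.

The main difficulty is to understand planar blow-ups, which are not known to be convex or homogeneous. When $\gamma=1$, a derivative $D_eu$ solves an equation without lower order terms, so in the plane its gradient obeys a maximum principle. For $\gamma>1$ this classical mechanism is lost. Instead, we follow the sets $\{D_eu>\lambda\}$ to infinity while $e$ rotates. Unless a half-plane appears at large scales, these sets sweep out a neighborhood of infinity, and a degree argument shows that each is connected. This leads to a dichotomy: a free boundary point is isolated, or it has a one-dimensional blow-up.

The idea of rotating nodal sets of derivatives appears, for bounded convex domains, in Cabr\'e-Chanillo \cite{CCh}. Our boundary Harnack estimate adapts the iteration of De Silva-Savin \cite{DS}, and its use to pass from Lipschitz to $C^{1,\alpha}$ is standard. The alternative behind Theorem \ref{Top}, that an approximation improves unless the point is regular, is in the spirit of \cite{SY}.

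Section 2 contains basic estimates. In Section 3 we prove the boundary Harnack estimate and Theorem \ref{Top}. Section 4 is devoted to global solutions in the plane. Theorems \ref{Plane} and \ref{Classes} are proved in Section 5, and Theorem \ref{Example} in Section 6.

\section{Preliminaries and notations}
We write
$$p=\gamma-1\in(0,1),\qquad w=u^{1/\beta},$$
so that $u^{p-1}=w^{-2}$. The letters $c,C$ denote positive universal constants unless we say otherwise. Points are written as $x=(x',x_d)$. For viscosity solutions and their interior estimates we refer to \cite{CC}.

\subsection{Growth and compactness}
Let $P^\pm$ be the Pucci operators with constants $1/\Lambda$ and $\Lambda$. We consider all $F$ with
$$F(0)=0,\qquad P^-(M-N)\le F(M)-F(N)\le P^+(M-N).$$
This class is compact under locally uniform convergence. By a \textit{solution} we mean a solution to \eqref{Eq} for some operator in the class. The rescalings $u_{x_0,r}$ of a solution are solutions, and so are locally uniform limits.

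For convex operators, estimates like the following are in \cite{WY}.

\begin{lem}\label{Basic}
1) If $u$ is a solution in $B_{2r}(x)$, then $\sup_{B_r(x)}w\le C(w(x)+r)$.

2) If $u$ is a solution in $B_2$ with $u(0)=0$, then $|\nabla w|\le C$ in $B_1$.

3) If $u$ is a solution near $\overline{B_r(x_0)}$ and $u(x_0)>0$, then there is a path from $x_0$ to $\partial B_r(x_0)$ along which $w(x)\ge c(w(x_0)+|x-x_0|)$.
\end{lem}

\begin{proof}
1) Take $x=0$, $r=1$, and put $M(s)=\sup_{B_s}u$. For $1\le s<t\le3/2$, apply the Krylov-Safonov inequality on a chain of $O(|\log(t-s)|)$ balls. With Young's inequality, this gives
$$M(s)\le C(t-s)^{-C}(u(0)+M(t)^p)\le\tfrac12M(t)+C(t-s)^{-C}(u(0)+1).$$
The usual absorption argument yields $M(1)\le C(u(0)+1)$.

2) By 1), we have $w\le C$ in $B_1$ and $u\le Cu(x)$ in $B_{cw(x)}(x)$. The interior gradient estimate in this ball gives $|\nabla u(x)|\le Cw(x)^{\beta-1}$.

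3) For small $c$, the function $\phi=u(x_0)/2+c|x-x_0|^\beta$ satisfies $P^+(D^2\phi)\le\phi^p$. Hence $u-\phi$ has no positive local maximum, and the component of $\{u>\phi\}$ containing $x_0$ reaches $\partial B_r(x_0)$.
\end{proof}

Consequently, solutions with $0\in\partial\PosS$ form a compact family in $C^1_{loc}$. If $u_k\to v$, then each interior point of $\{v=0\}$ belongs to $\{u_k=0\}$ for large $k$. Free boundaries are porous, hence have measure zero. Since $\beta>2$, the function $u\chi_G$ is a solution whenever $G$ is a union of components of $\PosS$.

A \textit{global solution} is a solution in $\R^d$ with $0\in\partial\PosS$. Its \textit{blow-downs} are the subsequential limits of $u_{0,R}$ as $R\to\infty$. By a diagonal argument, if $v$ is a blow-up of $u$ at $x_0$, then so are the blow-downs of $v$ and the blow-ups of $v$ at $0$.

Suppose that a solution is \textit{one-dimensional}, $v=V(x\cdot\nu)$, with $0\in\partial\{v>0\}$. Then $V''$ is comparable to $V^p$. So $\{V=0\}$ is an interval with an endpoint at $0$, possibly a single point, and
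\begin{equation}\label{OneD}
|V'|\ge cV^{1-1/\beta}.
\end{equation}

\subsection{The linearized equation}
\begin{defi}
A \textit{Jacobi field} of $u$ is a continuous function $h$ that vanishes on $\ZeroS$ and satisfies, in the viscosity sense,
$$P^-(D^2h)\le pw^{-2}h\le P^+(D^2h)\quad\text{in }\PosS.$$
\end{defi}

Taking difference quotients shows that $D_\xi u=\xi\cdot\nabla u$ is a Jacobi field for each $\xi\in\R^d$. By Lemma \ref{Basic}, the Harnack and weak Harnack inequalities for this equation hold with universal constants in the balls $B_r(x)$, $r\le cw(x)$.

If $\lambda\ge0$ and $G$ is a union of components of $\{h>\lambda\}\cap B_R$, then $g=(h-\lambda)\chi_G$ satisfies $P^+(D^2g)\ge0$ in $B_R$. The local maximum principle \cite[Theorem 4.8]{CC} gives
\begin{equation}\label{Growth}
\sup_{B_{R/2}}g\le C\frac{|G|}{R^d}\sup_{B_R}g.
\end{equation}

\section{Boundary Harnack estimate and consequences}
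In this section the dimension and the operator are arbitrary. The first lemma replaces \cite[Lemma 2.2]{WY}, whose barrier uses the structure of $F$.

\begin{lem}\label{Positive}
There are universal $\eta,\eps\in(0,1)$ with the following property. Let $u$ be a solution in $B_2$ with $u(0)=0$, and let $h$ be a Jacobi field in $B_1$. If
$$h\ge1\text{ in }B_1\cap\{w\ge\eta\}\quad\text{and}\quad h\ge-\eps\text{ in }B_1,$$
then $h>0$ in $B_{1/2}\cap\PosS$.
\end{lem}

\begin{proof}
Fix $x_0\in B_{1/2}\cap\PosS$. The inequalities
\begin{equation}\label{Induct}
h\ge m\text{ in }B_r(x_0)\cap\{w\ge2\eta r\},\qquad h\ge-\eps m\text{ in }B_r(x_0)
\end{equation}
hold for $(r,m)=(1/2,1)$. We show that they pass from $(r,m)$ to $(r/2,\eps m)$. This suffices, since eventually $w(x_0)\ge2\eta r$.

Let $x\in B_{3r/4}(x_0)\cap\PosS$. By Lemma \ref{Basic}, for a universal $A$ the ball $B_{A\eta r}(x)$ contains a ball $B'$ of radius $c\eta r$ on which $w\ge2\eta r$. It also contains a path from $x$ to the center of $B'$ on which $w\ge cw(x)$. For small $\eta$ we have $B_{2A\eta r}(x)\subset B_r(x_0)$, and so $h\ge m$ in $B'$.

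The function $g=h+\eps m$ is nonnegative, and $P^-(D^2g)\le pw^{-2}g$. If $w(x)\ge\eta r$, we cover the path by a universal number of balls of radius comparable to $\eta r$. The weak Harnack inequality gives $g(x)\ge c_1m$, with $c_1$ independent of $\eta$ and $\eps$. The choice $\eps=c_1/2$ gives the first inequality at the next scale.

The negative part $h^-$ is a subsolution for $P^+$ and vanishes in $B'$. Thus
$$h^-(x)\le(1-c)\sup_{B_{2A\eta r}(x)}h^-\quad\text{for all }x\in B_{3r/4}(x_0).$$
Iterating $\lfloor1/(8A\eta)\rfloor$ times gives $h^-\le\eps^2m$ in $B_{r/2}(x_0)$, if $\eta$ is small.
\end{proof}

We also use the following rescaled consequence. If $u$ is a solution in $B_{2r}$ with $u(0)=0$, and $\eps_1=\eps\eta^{\beta-1}/2$, then for every Jacobi field
\begin{equation}\label{Improve}
h\ge w^{\beta-1}-\eps_1r^{\beta-1}\text{ in }B_r\quad\Longrightarrow\quad h\ge0\text{ in }B_{r/2}.
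\end{equation}

\begin{prop}\label{BH}
Let $u$ be a solution in $B_{12}$ with $0\in\partial\PosS$ and $|\nabla_{x'}u|\le D_du$. Suppose that $|h|\le1$ in $B_1$, and that $h-aD_du$ is a Jacobi field in $B_1$ for every $a\in\R$. Then for some $|a_0|\le C$ and a universal $\alpha_0>0$,
$$|h-a_0D_du|\le C|x|^{\alpha_0}D_du\quad\text{in }B_{1/2}.$$
\end{prop}

\begin{proof}
The function $u$ is nondecreasing along each segment from $\overline{B_1}$ to $4e_d$. By Harnack's inequality on these segments, a nonnegative Jacobi field $g$ in $B_6$ satisfies
\begin{equation}\label{Chain}
g\ge cg(4e_d)\quad\text{in }B_1\cap\{w\ge\eta\}.
\end{equation}
Lemma \ref{Basic} gives $u(4e_d)\ge c$. So $D_du\ge c$, and hence $w\ge c$, at some point between $0$ and $4e_d$. Harnack's inequality gives $D_du(4e_d)\ge c$. By \eqref{Chain}, Lemma \ref{Positive} applies to $\eps(CD_du\pm h)$. Thus $|h|\le CD_du$ in $B_{1/2}$.

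Now suppose, after rescaling, that $aD_du\le h\le bD_du$ in $B_6$. One of the fields $h-aD_du$ and $bD_du-h$, say $g$, is at least $c(b-a)$ at $4e_d$. By \eqref{Chain}, Lemma \ref{Positive} applies to a multiple of $g-c'(b-a)D_du$ for a small universal $c'$. So in $B_{1/2}$ the interval $[a,b]$ can be shortened by the factor $1-c'$. We conclude by iteration.
\end{proof}

\begin{defi}
A free boundary point is \textit{monotone} if it has a neighborhood in which $D_\xi u\ge0$ for all $\xi$ in a nonempty open subset of $\R^d$.
\end{defi}

\begin{cor}\label{Mono}
1) Monotone points are regular and form a relatively open subset of $\partial\PosS$. This subset is locally a $C^{1,\alpha_0}$ hypersurface. Blow-ups at monotone points are one-dimensional and vanish on a half-space.

2) Let $u_k\to v$ be solutions in $B_s$ with $0\in\partial\{u_k>0\}$. Suppose that $v=V(x\cdot\nu)$, with $V=0$ on $(-s,0]$. Given $\delta>0$, for large $k$ we have $D_eu_k\ge0$ in $B_{s/4}$ for all unit vectors $e$ with $e\cdot\nu\ge\delta$. In particular, $0$ is a monotone point of $u_k$.
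\end{cor}

\begin{proof}
1) After a linear change of variables, $|\nabla_{x'}u|\le D_du$ near the point, and $\ZeroS$ is a Lipschitz subgraph there. Apply Proposition \ref{BH} to $D_iu$, $i<d$, at each nearby free boundary point. The oscillation of $\nabla u/|\nabla u|$ in balls centered at these points decays like a power of the radius. This gives the H\"older continuity of the normal and the form of the blow-ups. It also shows that a rotation suffices as the change of variables in a smaller neighborhood, so the exponent is $\alpha_0$.

2) By \eqref{OneD} and $C^1$ convergence, \eqref{Improve} applies to $C\delta^{-1}D_eu_k$ with $r=s/2$.
\end{proof}

To study the other points, we measure the distance to one-dimensional functions by
$$E(r,\nu)=r^{1-\beta}\sup_{B_r}|\nabla u-(D_\nu u)\nu|,\qquad|\nu|=1.$$

\begin{lem}\label{Decay}
There are universal $\eps_0,\rho\in(0,1)$ with the following property. Let $u$ be a solution in $B_2$, and let $0$ be a free boundary point that is not monotone. If $E(1,\nu)\le\eps_0$, then $u(\pm\nu/2)\ge c$, and there is a unit vector $\nu'$ with
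$$E(\rho,\nu')\le\tfrac12E(1,\nu),\qquad|\nu'-\nu|\le CE(1,\nu).$$
\end{lem}

\begin{proof}
Take such solutions $u_k$ with $\nu=e_d$ and $E_k=E(1,e_d)\to0$. It suffices to prove the conclusion along a subsequence, with universal $c$, $C$ and $\rho$. We linearize separately on the two sides of a hyperplane, and then show that the two expansions match.

\textit{Step 1: Compactness.}
We may assume that $u_k\to v=V(x_d)$ in $C^1(\overline{B_1})$. By the second part of Corollary \ref{Mono}, $V$ vanishes only at $0$. Then \eqref{OneD} gives $V(t)\ge c|t|^\beta$, which proves the first assertion. For the rest we may assume $E_k>0$.

For $i<d$, put $h_{k,i}=D_iu_k/E_k$, so that $|h_{k,i}|\le1$ in $B_1$. For some $\delta_k\to0^+$ we have $w_k^2\le Cq$ in $B_1$, where $q=x_d^2+\delta_k^2$. For $|y'|\le1/2$, let
$$\phi=Aq^\sigma+4|x'-y'|^2.$$
Choosing $\sigma$ small and then $A$ large, both universal, we get $\phi\ge1$ on $\partial B_1$ and
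$$P^+(D^2\phi)\le CA\sigma q^{\sigma-1}+C\le pw_k^{-2}\phi\quad\text{in }B_1\cap\{u_k>0\}.$$
By comparison, $|h_{k,i}|\le\phi$. Taking $y'=x'$ gives $|h_{k,i}|\le Aq^\sigma$ in $B_{1/2}$. Combine this with interior H\"older estimates away from $\{x_d=0\}$. Along a subsequence, $h_{k,i}\to h_i$ uniformly in $B_{1/2}$, and $h_i=0$ on $\{x_d=0\}$.

\textit{Step 2: Matching the two sides.}
For every $a$, the function $h_i-aV'$ is a limit of directional derivatives of $u_k$, hence a Jacobi field of $v$. Apply Proposition \ref{BH} to rescalings of $v\chi_{\{\pm x_d>0\}}$. We find $|a_i^\pm|\le C$ with
$$|h_i-a_i^\pm V'(x_d)|\le C|x|^{\beta-1+\alpha_0}\quad\text{in }B_{1/2}\cap\{\pm x_d\ge0\}.$$
Suppose that $b=(a_i^+-a_i^-)/2\ne0$ for some $i$. With $\bar a=(a_i^++a_i^-)/2$, we have
$$(h_i-\bar aV')/b=|V'|+O(|x|^{\beta-1+\alpha_0}).$$
Let $\xi_k=C(e_i/E_k-\bar ae_d)/b$, with $C$ large. By \eqref{OneD}, we can fix a small $r$ and then a large $k$ such that
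$$D_{\xi_k}u_k\ge w_k^{\beta-1}-\tfrac12\eps_1r^{\beta-1}\quad\text{in }B_r.$$
By \eqref{Improve}, $D_\xi u_k\ge0$ in $B_{r/2}$ for all $\xi$ near $\xi_k$. So $0$ is a monotone point of $u_k$, a contradiction. Hence $a_i^+=a_i^-=:a_i$.

\textit{Step 3: Conclusion.}
Let $\nu_k$ be the unit vector in the direction of $(E_ka,1)$, where $a=(a_1,\dots,a_{d-1})$. In $B_\rho$,
$$|\nabla u_k-(E_ka,1)D_du_k|\le E_k\big(C\rho^{\beta-1+\alpha_0}+o(1)\big).$$
Thus $E(\rho,\nu_k)\le(C\rho^{\alpha_0}+o(1))E_k$. We choose $\rho$ with $C\rho^{\alpha_0}\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Top}]
Instead of $x_0\in Sing(u)$, we assume only that $x_0$ is not monotone. Write $E_y$ for the quantity $E$ centered at $y$. By the hypothesis on the blow-up, there is $r_0>0$ such that $E_y(r_0,\nu)$ is as small as we wish for all $y\in\overline{B_{r_0}(x_0)}$. Let $S$ be the compact set of free boundary points in this ball that are not monotone.

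Iterate Lemma \ref{Decay} at $y\in S$. We obtain a unit vector $\nu_y$ close to $\nu$, and a universal $\alpha_1\in(0,1)$, such that
\begin{equation}\label{Rate}
E_y(r,\nu_y)\le Cr^{\alpha_1}\quad\text{for }r\le r_0.
\end{equation}
In the rest of this proof, $C$ may depend on $r_0$. By \eqref{Rate}, all blow-ups at $y$ depend only on $x\cdot\nu_y$. In particular, $\nu_{x_0}=\nu$.

Let $z$ be a zero of $u$ close to $y$, and put $t=(z-y)\cdot\nu_y$. Use the first assertion of Lemma \ref{Decay} at scale $2|t|$, and integrate \eqref{Rate} from $z$ to $y+t\nu_y$. This gives
$$c|t|^\beta\le u(y+t\nu_y)\le C|z-y|^{\beta+\alpha_1}.$$
So \eqref{Cusp} holds uniformly at the points of $S$, with $\alpha=\alpha_1/\beta$.

Finally, let $y,z\in S$ with $r=|y-z|$ small. By Lemma \ref{Basic}, $|\nabla u|\ge cr^{\beta-1}$ at some point of $B_r(y)$. Using \eqref{Rate} at this point for both $y$ and $z$, we get $|\nu_y-\nu_z|\le Cr^{\alpha_1}$. Whitney's extension theorem gives $f\in C^{1,\alpha}$ with $f(y)=0$ and $\nabla f(y)=\nu_y$ on $S$. All singular points near $x_0$ belong to $S$, and so they lie in the hypersurface $\{f=0\}$.
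\end{proof}

Since \eqref{Cusp} forces zero density, this proof also gives the following.

\begin{cor}\label{RegMono}
A regular point with a one-dimensional blow-up is monotone.
\end{cor}

\section{Blow-up profiles in the plane}
In this section $d=2$. We call a global solution $v$ \textit{degenerate} if, for some unit vector $e$, some component of $\{v>0\}$ is a half-plane on which $D_ev=0$. The main result of the section is the following.

\begin{prop}\label{Global}
Let $u$ be a global solution with no degenerate blow-down. Then $Z=\{\nabla u=0\}$ is bounded. Moreover, each closed curve in $\R^2\setminus Z$ has the same winding number around all points of $Z$.
\end{prop}

We prepare the proof with three lemmas.

\begin{lem}\label{UC}
If a global solution $v$ is not degenerate, then $|\{v>0,\ D_ev=0\}|=0$ for every unit vector $e$.
\end{lem}

\begin{proof}
In the plane, $v$ is $C^2$ by the estimates of Nirenberg and Caffarelli; see \cite[Chapter 4]{FR} and \cite{CC}. Its difference quotients solve linear uniformly elliptic equations. The planar $W^{2,2}$ and $C^{1,\alpha}$ estimates hold for measurable coefficients \cite[Chapter 12]{GT}. So in $\{v>0\}$ the function $h=D_ev$ is in $W^{2,2}_{loc}$. Being a Jacobi field, it solves $a_{ij}D_{ij}h=pv^{p-1}h$ almost everywhere, for some measurable uniformly elliptic $a_{ij}$.

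In a small disc, divide $h$ by a positive $W^{2,2}\cap C^{1}$ solution of this equation. The quotient solves an equation with bounded drift and no zeroth order term. By the Bers-Nirenberg representation theorem \cite{BN}, its gradient has isolated zeros or vanishes identically. Hence, in each component of $\{v>0\}$, either $h\equiv0$ or $h\neq0$ almost everywhere.

A component on which $h\equiv0$ is a union of lines parallel to $e$. It is not $\R^2$, since $v(0)=0$. It is not a strip, since the profile of $v$ there is convex. So it is a half-plane, which is excluded.
\end{proof}

\begin{lem}\label{Nodal}
Let $u$ be a global solution and $e$ a unit vector. The components of $\{D_eu>0\}$ are simply connected. For $\lambda\ge0$, the number of components of $\{D_eu>\lambda\}$ is universally bounded.
\end{lem}

\begin{proof}
Suppose that $D_eu>0$ on the boundary of a Jordan domain $O$. By the maximum principle, $D_eu\ge0$ in $O$. If $u$ vanished at a point of $O$, then moving in the direction $-e$ we would find a zero of $u$ on $\partial O$, which is impossible. So $u>0$ in $O$, and $D_eu>0$ there by the strong maximum principle.

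Let $G_1,\dots,G_m$ be distinct components of $\{D_eu>\lambda\}$. For large $R$, put $M_j(R)=\sup_{G_j\cap B_R}(D_eu-\lambda)>0$. By \eqref{Growth} and the arithmetic-geometric mean inequality,
$$\prod_jM_j(R)\le(C/m)^m\prod_jM_j(2R).$$
Since $M_j(R)\le CR^{\beta-1}$, iteration gives $m\le2^{\beta-1}C$.
\end{proof}

An \textit{$e$-ray} is a simple path, parametrized by $[0,\infty)$, along which $D_eu\to+\infty$. Such a path tends to infinity.

\begin{lem}\label{Rays}
Let $u$ be as in Proposition \ref{Global}. There is $\kappa=\kappa(u)\in(0,1)$ with the following property. If $|e|=1$ and $D_eu(x_0)>0$, then there is an $e$-ray from $x_0$, contained in $\{D_eu>D_eu(x_0)/2\}$, along which eventually
\begin{equation}\label{Strong}
D_eu\ge\kappa|\nabla u|.
\end{equation}
\end{lem}

\begin{proof}
Given $\mu>0$, there are $\delta,\bar R>0$ such that
\begin{equation}\label{Thin}
|\{0<D_eu\le\delta R^{\beta-1}\}\cap B_R|\le\mu R^2\quad\text{for all $R\ge\bar R$ and all $e$.}
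\end{equation}
Otherwise, take counterexamples with $\delta\to0$, $R\to\infty$, $e\to\bar e$ and $u_{0,R}\to v$. A point lying in infinitely many of the rescaled sets belongs to $\partial\{v>0\}$ or to $\{v>0,\ D_{\bar e}v=0\}$. Both sets are null, the second by Lemma \ref{UC}. This contradicts Fatou's lemma.

Let $R\ge\bar R$ and $x\in B_{R/2}$, with $D_eu(x)=2\lambda>0$. Let $G$ be the component of $\{D_eu>\lambda\}\cap B_R$ containing $x$. If $D_eu\le\delta R^{\beta-1}$ in $G$, then \eqref{Growth} and \eqref{Thin} give $\lambda\le C\mu\sup_GD_eu$. So, for a small universal $\mu$, there is always $\tilde x\in G$ with
$$D_eu(\tilde x)\ge\min\{\delta R^{\beta-1},\ 2^\beta D_eu(x)\}.$$

Take $R_0>\max\{\bar R,2|x_0|\}$ with $\delta R_0^{\beta-1}\ge D_eu(x_0)$, and repeat this step with the radii $R_k=2^kR_0$. We obtain points $x_k$ with
$$D_eu(x_k)\ge\min\{\delta R_{k-1}^{\beta-1},\ 2^{k\beta}D_eu(x_0)\}\quad\text{for }k\ge1,$$
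and polygonal paths from $x_k$ to $x_{k+1}$ in $B_{R_k}\cap\{D_eu>D_eu(x_k)/2\}$. For large $k$ the minimum is the first entry. Since $|\nabla u|\le CR_k^{\beta-1}$ in $B_{R_k}$, we get \eqref{Strong} with $\kappa=c\delta$. We concatenate the paths and erase loops.
\end{proof}

We call an $e$-ray \textit{strong} if it eventually satisfies \eqref{Strong}. A strong $e$-ray is an $e'$-ray whenever $|e'-e|<\kappa$.

\begin{proof}[Proof of Proposition \ref{Global}]
There are five steps. In the first two, we order the rays and follow them as $e$ rotates. In the third, we show that $Z$ is bounded. In the fourth, we show that superlevel sets of $D_eu$ are connected. The last step deals with winding numbers.

\textit{Step 1: Tracts and their order.}
Let $\Sigma=\{(r,\varphi):r>0,\ \varphi\in\R\}$ be the universal cover of $\R^2\setminus\{0\}$, and let $\tau(r,\varphi)=(r,\varphi+2\pi)$. We regard $u$ and $\nabla u$ as functions on $\Sigma$, and consider rays in $\Sigma$. Two $e$-rays are equivalent if, for every $\lambda$, their tails lie in the same component of $\{D_eu>\lambda\}\subset\Sigma$. We call the equivalence classes \textit{$e$-tracts}.

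By Lemma \ref{Nodal}, each component of $\{D_eu>0\}\subset\R^2$ lifts to disjoint homeomorphic copies in $\Sigma$, and there are finitely many $e$-tracts modulo $\tau$. Hence, for large $\lambda$, different tracts have their tails in different components of $\{D_eu>\lambda\}$. Lemma \ref{Rays} then shows that each tract contains a strong ray.

For large $R$, the part of a ray after its last visit to $\{r=R\}$ divides $\{r>R\}$ into a left side, toward $\varphi=-\infty$, and a right side. So rays with disjoint tails are ordered from left to right. Consider two different tracts, each belonging to $e$ or to $-e$. Any two rays of the first can be joined, arbitrarily far out, without meeting a given ray of the second. So the order depends only on the tracts.

We have $T<\tau T$, and every tract that is not a translate of $T$ lies between two consecutive translates. Thus the tracts of $e$ and $-e$ together form an ordered set isomorphic to $\mathbb Z$, provided there is at least one. By Lemma \ref{Rays}, this is the case for some $e$.

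\textit{Step 2: Rotating the direction.}
Fix an integer $n>\pi/\kappa$. Let $\Gamma_0$ be a strong ray in an $e$-tract $T_0$, where $e=(\cos\theta_0,\sin\theta_0)$. For $i\ge0$, put
$$\theta_i=\theta_0\pm i\pi/n,\qquad e^i=(\cos\theta_i,\sin\theta_i).$$
The sign is fixed, and we speak of a \textit{forward} or a \textit{backward chain}. Inductively, let $T_{i+1}$ be the $e^{i+1}$-tract containing $\Gamma_i$, and let $\Gamma_{i+1}$ be a strong ray of $T_{i+1}$.

Since $e^{i+n}=-e^i$, the tracts $T_i$ and $T_{i+n}$ are different and comparable. Their order is that of $\Gamma_i$ and $\Gamma_{i+n}$, which is also that of $T_{i+1}$ and $T_{i+1+n}$. So it does not depend on $i$. Consequently, $T_0,T_n,T_{2n},\dots$ is strictly monotone, and it passes every tract of $\pm e$ on one side of $T_0$.

Let $\Gamma'$ be a ray of an $e$-tract on that side, and let $S$ be the closed sector between the tails of $\Gamma_0$ and $\Gamma'$. Choose a multiple $j$ of $n$ such that $\Gamma'$ lies strictly between $\Gamma_0$ and $\Gamma_j$. Fix $R>0$. Let $U_i$ be the component of $\{D_{e^i}u>0\}\cap\{r>R\}$ containing the tails of $\Gamma_{i-1}$ and $\Gamma_i$. We claim:
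\begin{enumerate}
\item[(a)] For every $\lambda$, some path in $S\cap\{|\nabla u|>\lambda\}$ joins $\Gamma_0$ to $\Gamma'$.
\item[(b)] Every point of $S$ with $r$ large enough lies in $U_1\cup\dots\cup U_j$.
\end{enumerate}

For large $\lambda$, join the far tails of $\Gamma_{i-1}$ and $\Gamma_i$ inside $\{D_{e^i}u>\lambda\}$, for $1\le i\le j$. Together with pieces of the rays, these arcs form a path $Q_\lambda$ from $\Gamma_0$ to $\Gamma_j$ on which $|\nabla u|>\lambda$. Since $\min_{Q_\lambda}r\to\infty$, this path crosses $S$. This proves (a).

Now fix a large $\lambda_0$, and take $x\in S\setminus\Gamma_0$ far beyond $Q_{\lambda_0}$. For large $\lambda$, the loop formed by $Q_{\lambda_0}$, $\Gamma_j$, $Q_\lambda$ and $\Gamma_0$ winds once around $x$. This loop is the sum of $j$ loops, the $i$-th of which lies in $U_i$. So one of them contains $x$ or winds around it. By Lemma \ref{Nodal}, each $U_i$ is simply connected, and (b) follows.

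\textit{Step 3: The degree at infinity.}
Apply Step 2 with $\Gamma'=\tau\Gamma_0$ or $\Gamma'=\tau^{-1}\Gamma_0$, whichever is on the appropriate side. Then $S$ projects onto a neighborhood of infinity. By (b), $Z\subset B_R$ for some $R$. We use this $R$ from now on.

By (a), there are closed curves around the origin on which $|\nabla u|$ is arbitrarily large. Since $|\nabla u|\le Cw^{\beta-1}$, so is $u$. Hence, for $t>\max_{\overline{B_R}}u$, the component of $\{u<t\}$ containing $\overline{B_R}$ is bounded. Its outer boundary is a $C^1$ Jordan curve, along which $\nabla u$ is an outer normal. So $\nabla u$ has degree one on this curve.

Therefore a continuous argument $\theta$ of $\nabla u$ on $\{r>R\}\subset\Sigma$ satisfies
\begin{equation}\label{Degree}
\theta\circ\tau=\theta+2\pi.
\end{equation}
For any chain, choose $\theta_0$ modulo $2\pi$ so that $|\theta-\theta_0|<\pi/2$ on the tail of $\Gamma_0$. By induction,
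\begin{equation}\label{Angle}
|\theta-\theta_i|<\pi/2\quad\text{in }U_i.
\end{equation}
By finiteness, $T_{2k'n}=\tau^mT_{2kn}$ for some $k'>k$ and some $m$. By \eqref{Degree} and \eqref{Angle}, $m=\pm(k'-k)$, with the sign of the chain. So forward chains move to the right, and backward chains move to the left.

\textit{Step 4: Superlevel sets are connected.}
Let $e=(\cos\theta_0,\sin\theta_0)$ be arbitrary, and suppose that two $e$-tracts are different modulo $\tau$. By \eqref{Degree}, we can translate them so that $|\theta-\theta_0|<\pi/2$ on the tails of both. Take strong rays $\Gamma<\Gamma'$ in these tracts, and let $S$ be the sector between them.

Apply (b) and \eqref{Angle} to a forward chain from $\Gamma$, and to a backward chain from $\Gamma'$. Far out in $S$, they give respectively
$$\theta>\theta_0-\frac\pi2+\frac\pi n\qquad\text{and}\qquad\theta<\theta_0+\frac\pi2-\frac\pi n.$$
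Thus $D_eu\ge\sin(\pi/n)|\nabla u|$ there. By (a), $\Gamma$ and $\Gamma'$ are equivalent, a contradiction.

We return to the plane. By Lemma \ref{Rays}, each component of $\{D_eu>0\}$ contains an $e$-ray, so this set is connected. For the same reason, any two points of $\{D_eu>2\lambda\}$ can be joined in $\{D_eu>\lambda\}$, for each $\lambda\ge0$.

\textit{Step 5: Winding numbers.}
Identify $\R^2$ with $\mathbb C$. Let $y,z\in Z$ be distinct, and let $\lambda$ be the maximum of $|\nabla u|$ on the segment $[y,z]$. The principal argument $\psi_*$ of $(x-z)/(x-y)$ is continuous off this segment, and hence on each set $\{D_eu>\lambda\}$.

By Step 4 and Lemma \ref{Nodal}, there is a unique continuous branch $\psi_e$ of this argument on $\{D_eu>0\}$ that equals $\psi_*$ on $\{D_eu>2\lambda\}$. The value $\psi_e(x)$ is obtained by continuing $\psi_*$ along a compact path in $\{D_eu>0\}$ that starts in $\{D_eu>2\lambda\}$. The same path serves for all nearby directions. So $\psi_e(x)$ is constant in $e$ on the half-circle $\{e:e\cdot\nabla u(x)>0\}$.

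The functions $\psi_e$ therefore define one continuous argument of $(x-z)/(x-y)$ on $\R^2\setminus Z$. This means that closed curves in $\R^2\setminus Z$ wind equally around $y$ and $z$.
\end{proof}

The proposition also identifies the degenerate solutions.

\begin{cor}\label{Degenerate}
A degenerate global solution is one-dimensional.
\end{cor}

\begin{proof}
Remove the half-plane component. What remains is a solution $u$ in $\R^2$ that vanishes on that half-plane, say on $\{x_2<s\}$. It suffices to show that $D_1u=0$. We may assume $u\not\equiv0$ and, after a translation, $0\in\partial\PosS$.

Since $\{\nabla u=0\}$ is unbounded, Proposition \ref{Global} provides a degenerate blow-down $v=\lim u_{0,R_k}$. It vanishes on $\{x_2\le0\}$, so its half-plane component is $\{x_2>s'\}$ with $s'\ge0$. The Lipschitz function $v^{1/\beta}$ is bounded in the strip $\{0<x_2<s'\}$. By the third part of Lemma \ref{Basic}, $\{v>0\}$ has no component in this strip. Hence $s'=0$ and $v=V(x_2)$.

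By Corollary \ref{Mono}, for each $e$ with $e\cdot e_2>0$ we have $D_eu\ge0$ in $B_{R_k/4}$ for large $k$. Thus $D_eu\ge0$ in $\R^2$ for all such $e$, and $D_1u=0$.
\end{proof}

\section{Regularity of the free boundary}
We begin with the planar theorem.

\begin{proof}[Proof of Theorem \ref{Plane}]
Let $x_0\in\partial\PosS$, and suppose that no blow-up at $x_0$ is one-dimensional. We claim that $x_0$ is an isolated zero of $u$.

By Corollary \ref{Degenerate}, no blow-up at $x_0$ is degenerate. Blow-downs of blow-ups are again blow-ups, so Proposition \ref{Global} applies to every blow-up at $x_0$.

Let $v$ be one of them, and let $\tilde v$ be a blow-up of $v$ at $0$. By the proposition for $\tilde v$, we have $\nabla\tilde v\ne0$ on some circle centered at $0$. So $\nabla v\ne0$ on arbitrarily small circles centered at $0$. By the proposition for $v$, each of these circles surrounds every critical point of $v$. Hence $\{\nabla v=0\}=\{0\}$.

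If zeros $x_k\neq x_0$ of $u$ converged to $x_0$, then the radii $|x_k-x_0|$ would give a blow-up with a zero on $\partial B_1$. This proves the claim.

Consequently, every regular point has a one-dimensional blow-up, and is monotone by Corollary \ref{RegMono}. Corollary \ref{Mono} gives the first part of the theorem. A singular point is either an isolated zero or is covered by Theorem \ref{Top}. This gives the second part.
\end{proof}

For Theorem \ref{Classes}, we use the following result of Wu-Yu \cite[Lemma 4.1]{WY}: \textit{global solutions for a convex, homogeneous, uniformly elliptic operator are convex}. Their normalization of the operator is achieved by a linear change of variables. The next lemma reduces the operators \eqref{Least} to this case. Its proof follows their compactness scheme, with a different quantity.

\begin{lem}\label{Pucci}
Let $F_0$ be as in \eqref{Least}, and let $A_0$ be the least element of $\mathcal A$. Then every global solution $v$ for $F_0$ satisfies $\tr(A_0D^2v)=v^p$.
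\end{lem}

\begin{proof}
We may assume $A_0=I$. Then $\Delta v\ge v^p$. Suppose that
$$\ell=\sup_{\{v>0\}}\Delta v/v^p>1.$$
By Lemma \ref{Basic} and the Evans-Krylov and Caffarelli estimates, the rescalings $v_{x,r}$ with $r=v(x)^{1/\beta}>0$ are precompact in $C^2_{loc}$. So $\ell<\infty$. Passing to a limit, we may assume that $v(0)=1$, and that $g=\ell v^p-\Delta v\ge0$ vanishes at $0$.

Let $\Delta_tv(x)=t^{-2}\sum_i\big(v(x+te_i)+v(x-te_i)-2v(x)\big)$. For $x$ near $0$, choose $A\in\mathcal A$ with $\tr(AD^2v(x))=v^p(x)$. We have $\tr(AD^2v)\ge v^p$ everywhere, and $A\ge I$. Hence, at $x$,
$$\tr(AD^2\Delta_tv)\ge\Delta_t(v^p),\qquad
\tr(AD^2(v^p))\le pv^{2p-1}-p(1-p)v^{p-2}|\nabla v|^2.$$
These inequalities bound $P^-(D^2(\ell v^p-\Delta_tv))$ from above. Letting $t\to0$, we obtain
$$P^-(D^2g)\le pv^{p-1}g-p(1-p)(\ell-1)v^{p-2}|\nabla v|^2$$
near $0$, in the viscosity sense. The strong maximum principle gives $g\equiv0$ near $0$, and then $\nabla v\equiv0$ near $0$. This contradicts $F_0(D^2v(0))=1$.
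\end{proof}

\begin{proof}[Proof of Theorem \ref{Classes}]
At $x_0\in Reg(u)$, some blow-up $v$ has $|\{v=0\}|>0$. Since $\beta>2$, it is a global solution for $F_0$. It is convex by the result of Wu-Yu, combined with Lemma \ref{Pucci} in the case \eqref{Least}. So $\{v=0\}$ contains a ball $B$, and $(x-y)\cdot\nabla v(x)\ge0$ for all $y\in B$ and all $x$.

Thus $0$ is a monotone point of $v$. By Corollary \ref{Mono}, the blow-ups of $v$ at $0$ are one-dimensional. They are also blow-ups of $u$ at $x_0$. We conclude by Corollaries \ref{RegMono} and \ref{Mono}.
\end{proof}

\section{A singular cone of positive density}
\begin{proof}[Proof of Theorem \ref{Example}]
It suffices to treat $d=3$. For $d>3$, we extend $u$ constantly in the other variables and add $\sum_{i>3}M_{ii}$ to the operator. We first write down the solution, and then build an operator for it.

\textit{Step 1: The solution.}
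Let $r=|x'|$. Define
$$u=\Big(\frac{r^2-x_3^2}{\beta r}\Big)^\beta\quad\text{if }r>|x_3|,\qquad u=0\quad\text{otherwise.}$$
In $\PosS$, put $t=|x_3|/r\in[0,1)$. Using $2/\beta=1-p$, direct differentiation gives
\begin{equation}\label{Hessian}
\begin{aligned}
D_{11}u+D_{22}u&=u^p\,(1+2pt^2+t^4),\\
|(D_{13}u,D_{23}u)|&=u^p\cdot2t(t^2+p),\\
D_{33}u&=u^p\,\big((3+p)t^2-(1-p)\big).
\end{aligned}
\end{equation}
All second derivatives are $O(u^p)$, so $u\in C^2(\R^3)$, with $D^2u=0$ on $\ZeroS$.

\textit{Step 2: The operator.}
Let $k_0=(1+p)/2$. For $(a,k)$ in the compact set
$$K=\{0\le a\le k,\ \sqrt p\le k\le k_0\},$$
define
$$L_{a,k}(M)=M_{11}+M_{22}-2a\sqrt{M_{13}^2+M_{23}^2}+\frac{4k^2}{3+p}M_{33}.$$
This is the minimum of $\tr(AM)$ over the matrices
$$A=\begin{pmatrix}I_2&a\omega\\a\omega^T&4k^2/(3+p)\end{pmatrix},\qquad\omega\in\R^2,\quad|\omega|=1.$$
They are positive definite, because $a^2\le k^2<4k^2/(3+p)$. By \eqref{Hessian}, $L_{a,k}(D^2u)=u^pQ_{a,k}(t)$, where
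$$Q_{a,k}(t)=(t^2+p-2kt)^2+4(k-a)t(t^2+p)+(1-p)\Big(1+p-\frac{4k^2}{3+p}\Big).$$
The last term is positive. So $\mu(a,k)=\min_{[0,1]}Q_{a,k}$ is a positive continuous function on $K$. The operator
$$F(M)=\min_{(a,k)\in K}\frac{L_{a,k}(M)}{\mu(a,k)}$$
is therefore concave, homogeneous and uniformly elliptic, and $F(D^2u)\ge u^p$.

\textit{Step 3: Equality.}
It remains to show that each $t_0\in[0,1]$ minimizes some $Q_{a,k}$ on $[0,1]$.

If $t_0\in[p,1]$, take $a=k=(t_0^2+p)/(2t_0)$, which lies in $[\sqrt p,k_0]$. The first two terms of $Q_{a,k}$ are nonnegative and vanish at $t_0$.

If $t_0\in[0,p]$, take $k=k_0$. Then
$$Q_{a,k_0}'(t)=4(3t^2+p)(H(t)-a),\qquad H(t)=\frac{t(t^2+p+2k_0^2)}{3t^2+p}.$$
We have $H(0)=0$, $H(p)=k_0$, and
$$(3t^2+p)^2H'(t)=3t^4-6k_0^2t^2+p^2+2pk_0^2.$$
Since $p<k_0$, the right-hand side decreases on $[0,p]$. At $t=p$ it equals $\frac p2(1-p)^2(1+3p)>0$. So $H$ increases on $[0,p]$.

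Take $a=H(t_0)\in[0,k_0]$. Then $t_0$ minimizes $Q_{a,k_0}$ on $[0,p]$. On $[p,1]$ we have $Q_{a,k_0}\ge Q_{a,k_0}(p)$, because the first term of $Q_{a,k_0}$ vanishes at $p$ and the second is nondecreasing. Hence $t_0$ is a minimizer on $[0,1]$, and $F(D^2u)=u^p$ in $\R^3$.
\end{proof}

\begin{thebibliography}{CCh}
\bibitem[AP]{AP} H. W. Alt, D. Phillips, \textit{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986), 63--107.
\bibitem[BN]{BN} L. Bers, L. Nirenberg, \textit{On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications}, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954), 111--140.
\bibitem[B]{B} L. Bonorino, \textit{Regularity of the free boundary for some elliptic and parabolic problems I, II}, Comm. Partial Differential Equations 26 (2001).
\bibitem[CCh]{CCh} X. Cabr\'e, S. Chanillo, \textit{Stable solutions of semilinear elliptic problems in convex domains}, Selecta Math. 4 (1998), 1--10.
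\bibitem[CC]{CC} L. Caffarelli, X. Cabr\'e, \textit{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.
\bibitem[CT]{CT} M. Carducci, G. Tortone, \textit{Uniqueness of the blow-up for some Alt-Phillips cones}, arXiv:2606.17015.
\bibitem[DS]{DS} D. De Silva, O. Savin, \textit{A short proof of boundary Harnack principle}, J. Differential Equations 269 (2020), 2419--2429.
\bibitem[FR]{FR} X. Fern\'andez-Real, X. Ros-Oton, \textit{Regularity theory for elliptic PDE}, EMS Press, 2022.
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem[L]{L} K.-A. Lee, \textit{Obstacle problems for the fully nonlinear elliptic operators}, Ph.D. thesis, New York University, 1998.
\bibitem[RR]{RR} D. Restrepo, X. Ros-Oton, \textit{$C^\infty$ regularity in semilinear free boundary problems}, Math. Ann. (2025).
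\bibitem[SY]{SY} O. Savin, H. Yu, \textit{Regularity of the singular set in the fully nonlinear obstacle problem}, J. Eur. Math. Soc. 25 (2023).
\bibitem[SB]{SB} \textit{Second blow-ups and regularity of the singular set in the Alt-Phillips problem}, preprint, arXiv:2612.36411.
\bibitem[WY]{WY} Y. Wu, H. Yu, \textit{On the fully nonlinear Alt-Phillips equation}, Int. Math. Res. Not. (2022); arXiv:2008.06567.
\bibitem[Z]{Z} A. Zahl, \textit{Free boundary regularity for non-convex fully nonlinear Alt-Phillips problems}, arXiv:2608.01508.
\end{thebibliography}

\end{document}
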